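\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,amsthm,fullpage}

\newcommand\bR{\mathbb R}
\newcommand\bP{\mathbb P}
\newcommand\bF{\mathbb F}
\newcommand\cO{\mathcal O}
\newcommand\cL{\mathcal L}
\newcommand\cN{\mathcal N}
\newcommand\cM{\mathcal M}
\newcommand\cT{\mathcal T}
\newcommand\cX{\mathcal X}
\newcommand\res{\mathop{\mathrm{res}}\nolimits}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}

\begin{document}
\title[Multiscale limit and totally real theta characteristics]
{Multiscale limit for Real Canonical Curves and Calculation of the Number of Totally Real Theta Characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We use a multiscale degeneration to a chain of elliptic curves to find how many odd theta characteristics of a general real curve can be totally real. The answer is obtained for every genus $g\ge3$ and every topological type. In particular, Pl\"ucker's quartic with 28 totally real bitangents has an analogue in every genus.
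\end{abstract}
\maketitle

\section{Introduction}

The 28 bitangents of a plane quartic are among the oldest objects of real enumerative geometry. Pl\"ucker \cite{Pl} found a quartic for which all of them are real and touch the curve at real points. Zeuthen \cite{Ze} described the bitangents of an arbitrary smooth real quartic.

In genus $g\ge 3$ the quartic is replaced by a canonical curve $X\subset\bP^{g-1}$. If $X$ is general, exactly $2^{g-1}(2^g-1)$ hyperplanes are tangent to it at $g-1$ points. These {\bf contact hyperplanes} correspond to the odd theta characteristics of $X$. For a real curve, the number of real contact hyperplanes depends only on the topological type. It was calculated by Klein \cite{Kl}, and modern accounts were given by Gross and Harris \cite{GH} and by Natanzon \cite{Na}.

A real contact hyperplane may touch the curve at pairs of conjugate points. It is called {\bf totally real} if all its points of contact are real. The number $N(X)$ of totally real contact hyperplanes is not a topological invariant, and the problem is to find its possible values.

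For $g=4$ this problem goes back to 1928, when Emch \cite{Em} constructed a space sextic with 120 real tritangent planes. Harris and Len \cite{HL} observed that only 108 of them are totally real. Sextics with 120 totally real tritangents were found by computer in 2018: on a quadric cone by Kulkarni, Ren, Sayyary Namin and Sturmfels \cite{KRSS}, who also realized many other values, and on a smooth quadric by Hauenstein, Kulkarni, Sert\"oz and Sherman \cite{HKSS}. The problem in arbitrary genus was taken up by Kummer \cite{Ku}. He obtained a topological lower bound for $N(X)$, and showed that the convex hull of a real canonical curve has at most $2^{g-1}$ facets. To our knowledge, the set of values of $N$ has not been determined for any $g\ge4$, and for $g\ge5$ it was not known whether all $2^{g-1}(2^g-1)$ contact hyperplanes can be totally real.

This paper solves the problem for all genera and all topological types. {\em The values of $N$ are exactly the integers from the topological lower bound to Klein's number, both included} (Theorem~\ref{main}). For instance, curves with $g+1$ ovals realize precisely the integers
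$$
2^{g-1}\binom{g+1}{2}\le N\le 2^{g-1}(2^g-1).
$$
This range is $80,\dots,120$ in genus 4 and $240,\dots,496$ in genus 5. We also show that the bound $2^{g-1}$ for the number of facets is attained in every genus (Theorem~\ref{facets}).

The main tool is the {\bf multiscale limit} of Grinevich and Kaipa \cite{GK}. They calculated the topological charge of real finite-gap sine-Gordon solutions by pulling a real hyperelliptic curve apart into a chain with elliptic components. The integers they needed survive in the limit and can be read off from the components one at a time. We treat the numbers of real contact points in the same way. Our chain must not be hyperelliptic, so we place the two nodes of each elliptic component differently, and the proof depends on the choice of their position. Limits of theta characteristics on nodal curves are a standard tool of the complex theory \cite{Co}, \cite{CS}, \cite{FV}. The contraction of ovals, which we use for the minimum, is a device of Klein. For the intermediate values we use results of Kontsevich and Zorich \cite{KZ} and of Guti\'errez-Romo \cite{GR} on strata of abelian differentials.

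\section{Complex Curves and Theta Characteristics}

Let $X$ be a compact Riemann surface of genus $g\ge1$ with canonical bundle $K$. A theta characteristic is a line bundle $\theta$ with $\theta^2\cong K$. Theta characteristics correspond bijectively to the quadratic forms $q$ on $H_1(X,\bF_2)$ which refine the intersection form, and the parity of $h^0(\theta)$ is the Arf invariant of $q$ (\cite{At}, \cite{Mu}, \cite{Jo}). We call $\theta$ and $q$ even or odd accordingly.

We shall use two kinds of {\bf contact divisors}. If $h^0(\theta)=1$, then $D(\theta)$ is the effective divisor of $\theta$. It has degree $g-1$, and by the Riemann--Roch theorem
\begin{equation}\label{RR}
H^0(\theta(p))=H^0(\theta)\qquad\mbox{for } p\notin D(\theta).
\end{equation}
If $h^0(\theta)=0$, then $h^0(\theta(p))=1$ for every point $p$, and $D(\theta,p)$ is the effective divisor of $\theta(p)$. It has degree $g$ and does not contain $p$.

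The curve $X$ is called {\bf regular} if $h^0(\theta)\le1$ for all $\theta$ and $D(\theta)$ is reduced for all odd $\theta$. Regular curves form a Zariski open subset of the moduli space. It is well known to be nonempty, and this also follows from Section~\ref{multi}. A regular curve of genus $g\ge3$ is not hyperelliptic, and its contact hyperplanes are the hyperplanes which cut out the divisors $2D(\theta)$.

Let $g\ge3$, and let $\cM$ be the moduli space of curves with a symplectic basis of $H_1(X,\bF_2)$. It has dimension $3g-3$. Each odd quadratic form $q$ on $\bF_2^{2g}$ defines a theta characteristic $\theta_q$ on every curve of $\cM$. Let $Z_q\subset\cM$ be the closed algebraic set on which $|\theta_q|$ contains a non-reduced divisor. Every pencil has a non-reduced member. Hence outside $Z_q$ we have $h^0(\theta_q)=1$, and the divisor $D(\theta_q)$ is reduced and varies continuously.

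We need three known facts about pairs $(X,\omega)$, where $\omega\ne0$ is a holomorphic differential taken up to a constant factor.
\begin{enumerate}
\item[(a)] The pairs for which $\omega$ has $n$ distinct zeros of prescribed orders form a smooth orbifold of dimension $2g-2+n$, called a stratum (see \cite{KZ}).
\item[(b)] The pairs with zeros of orders $(4,2,\dots,2)$, for which half of the divisor of $\omega$ is an odd theta characteristic, form a connected set \cite{KZ}. For $g=3$ the list of orders is $(4)$.
\item[(c)] The monodromy group of the family (b) on $H_1(X,\bF_2)$ is the full orthogonal group of the corresponding quadratic form \cite{GR}.
\end{enumerate}

\begin{lemma}\label{walls}
Each $Z_q$ is the union of an irreducible closed set $\Delta_q$ of codimension at least $1$ and a closed set of codimension at least $2$. The sets $\Delta_q$ are either pairwise distinct or all equal.
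\end{lemma}

\begin{proof}
A non-reduced divisor in $|\theta_q|$ is half of the divisor of a differential with $n\le g-2$ distinct zeros. By (a), the strata with $n\le g-3$ contribute a set of dimension at most $3g-5$. If $n=g-2$, the pair belongs to the family (b), which has dimension $3g-4$.

Equip such pairs with a symplectic basis in which their quadratic form equals $q$. By (b) and (c) the resulting smooth orbifold is connected, hence irreducible. Let $\Delta_q$ be the closure of its image in $\cM$. This proves the first assertion.

The group $Sp(2g,\bF_2)$ permutes the sets $\Delta_q$ as it permutes the forms $q$. Its action on odd forms is doubly transitive. Indeed, the odd forms other than $q$ are $q+\langle v,\cdot\rangle$ with $v\neq0$ and $q(v)=0$, and the stabilizer of $q$ is transitive on such $v$ by Witt's theorem. So if two of the $\Delta_q$ coincide, all of them do.
\end{proof}

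The second possibility will be excluded in Section~\ref{calc} with the help of real curves.

\section{Real Curves and Real Theta Characteristics}

A real curve is a curve $X$ with an antiholomorphic involution $\tau$. Its set of fixed points $X(\bR)$ consists of $s$ circles, called {\bf ovals}. We assume $s\ge1$, since otherwise there is nothing to count. Put $a=0$ if $X\setminus X(\bR)$ is disconnected and $a=1$ otherwise. Thus $a=0$ if and only if $X/\tau$ is orientable. The triple $(g,s,a)$ is the {\bf topological type} of $X$. The types which occur are
\begin{equation}\label{types}
a=1,\ \ 1\le s\le g;\qquad\qquad a=0,\ \ 1\le s\le g+1,\ \ s\equiv g+1 \pmod 2 .
\end{equation}
For $g\ge2$ the curves of a given type are parametrized by a connected real analytic manifold $\cT=\cT(g,s,a)$ of dimension $3g-3$. It is the fixed locus of an antiholomorphic involution of the Teichm\"uller space \cite{Na}. We denote subsets of $\cM$ and their preimages in the Teichm\"uller space by the same letters.

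A theta characteristic is {\bf real} if its quadratic form is $\tau$-invariant. Since $s\ge1$, it is then represented by a $\tau$-invariant divisor. Let $I(\theta)$ be the set of ovals on which this divisor has odd degree. This set does not depend on the divisor and is constant along $\cT$, and $|I(\theta)|\equiv g-1\pmod 2$.

We use Klein's count in the following form (\cite{Kl}, \cite[\S5]{GH}). {\em Every set $I$ of ovals with $|I|\equiv g-1\pmod 2$ equals $I(\theta)$ for exactly $2^{g-1}$ real odd $\theta$, with one exception: if $a=0$ and $I$ is the set of all ovals, there is no such $\theta$.} Hence the number of real odd theta characteristics is
\begin{equation}\label{Nmax}
N_{\max}=\begin{cases}2^{g-1}\,2^{s-1}, & a=1,\\ 2^{g-1}(2^{s-1}-1), & a=0,\end{cases}
\end{equation}
and the number of those with $|I(\theta)|=g-1$ is
\begin{equation}\label{Nmin}
N_{\min}=\begin{cases}0, & a=0 \mbox{ and } s=g-1,\\ 2^{g-1}\binom{s}{g-1}, & \mbox{otherwise.}\end{cases}
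\end{equation}

We call $\theta$ {\bf totally real} if $h^0(\theta)=1$ and $D(\theta)$ consists of $g-1$ distinct real points. Such a $\theta$ is real and odd. Their number is denoted by $N(X)$. For regular curves this agrees with the definition in the Introduction. The lower bound in the next lemma is due to Kummer \cite{Ku}.

\begin{lemma}\label{real}
Let $g\ge3$.\\
i) Regular curves are dense in $\cT$. The complement in $\cT$ of a complex analytic set of codimension at least $2$ is connected.\\
ii) The curves on which $\theta_q$ is totally real form an open and closed subset of $\cT\setminus Z_q$.\\
iii) If $\theta_q$ is real and odd and $|I(\theta_q)|=g-1$, then $\cT$ does not meet $Z_q$, and $\theta_q$ is totally real on all of $\cT$. Consequently $N_{\min}\le N(X)\le N_{\max}$.
\end{lemma}

\begin{proof}
{\em i}) A complex analytic set which contains a $k$-dimensional real analytic submanifold of $\cT$ contains its complexification. So a complex analytic set of codimension $c$ meets $\cT$ in a real analytic set of codimension at least $c$. Both assertions follow.

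{\em ii}) We may assume that $\theta_q$ is real. Then $D(\theta_q)$ is reduced and $\tau$-invariant, and it varies continuously on $\cT\setminus Z_q$. Its non-real points stay non-real under a small deformation. A small $\tau$-invariant disc around one of its real points contains exactly one point of the deformed divisor, and this point must be real.

{\em iii}) Every $\tau$-invariant divisor in $|\theta_q|$ has a point on each of $g-1$ ovals, and therefore has no other points. If $h^0(\theta_q)\ge3$, some nonzero real section would vanish at a given non-real point, which is impossible. Thus $h^0(\theta_q)=1$, and $D(\theta_q)$ consists of distinct real points.
\end{proof}

\section{Contact Divisors in Genus One and Genus Two}\label{blocks}

Our curves will be assembled from components of two kinds. The first is the elliptic curve
\begin{equation}\label{E}
E_c:\quad y^2=x^3-x+c^2,\qquad c=\tfrac12\ \mbox{ or }\ c=1,
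\end{equation}
with origin $O$ at infinity. Its type is $(1,2,0)$ for $c=\frac12$ and $(1,1,1)$ for $c=1$. We mark the real points
$$
r=(0,c),\qquad r_\pm=(\pm1,-c).
$$

The even theta characteristics are $\eta_e=\cO(e-O)$, where $e$ is a point of order two, and $\eta_e$ is real if and only if $e$ is real. Let $r_e$ be the sum of $r$ and $e$ in the group $E_c$. Then
\begin{equation}\label{Eeven}
D(\eta_e,O)=e,\qquad D(\eta_e,r)=r_e .
\end{equation}
Since $c\ne0$, the point $r$ is not of order two, so $r_e\ne O$.

The odd theta characteristic $\eta_0$ is trivial, with generator $\sqrt{dx/y}$, and $D(\eta_0)=0$. The function $\beta=(y+c)/x$ has divisor
\begin{equation}\label{beta}
(\beta)=r_++r_--r-O .
\end{equation}
So the sections of $\eta_0(O+r)$ are $(\lambda\beta+\mu)\sqrt{dx/y}$, with constants $\lambda,\mu$. The derivative of $(y+c)^2/y$ with respect to $y$ vanishes at $y=c$. Therefore $\beta^2dx/y$ has no residue at $r$, and
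\begin{equation}\label{residue}
\res_r\,(\lambda\beta+\mu)^2\,\frac{dx}{y}=4\lambda\mu .
\end{equation}
The curve (\ref{E}) and the point $r$ were chosen so that both zeros of $\beta$ are real.

The second component is the curve of genus two
\begin{equation}\label{G}
G:\quad y^2=\bigl((x+1)^2+\varepsilon^2\bigr)\bigl(x^2+9\varepsilon^2\bigr)\bigl((x-1)^2+\varepsilon^2\bigr)
\end{equation}
with a small $\varepsilon>0$. Its real locus is the preimage of $\bR\bP^1$, and its type is $(2,1,0)$. Let $\infty_\pm$ be the two real points at which $y/x^3=\pm1$.

The odd theta characteristics of $G$ are its Weierstrass points, so none of them is real. The even ones have $h^0=0$, and correspond to the unordered factorizations $y^2=A(x)B(x)$ into monic cubics. Since there are no real roots, such a characteristic $\eta$ is real if and only if $B=\bar A$. We may then write
$$
A=(x+1+i\delta_1\varepsilon)(x+3i\varepsilon)(x-1+i\delta_2\varepsilon),\qquad \delta_1,\delta_2=\pm1 .
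$$
The fibres of the function $y/B$, which has degree three, belong to $|\eta(\infty_++\infty_-)|$. Hence $D(\eta,\infty_+)+\infty_-$ is the fibre $y/B=-1$. This fibre has a point over each root of $A-B$. As $\varepsilon\to0$,
$$
\frac{A-B}{2i\varepsilon}\ \longrightarrow\ (3+\delta_1+\delta_2)\,x^2+(\delta_2-\delta_1)\,x-3 .
$$
For all signs the leading coefficient is positive and the constant term is negative, so the limit has two distinct real roots. We fix $\varepsilon$ so small that the same holds for $A-B$. Then {\em every real theta characteristic $\eta$ of $G$ is even, and $D(\eta,\infty_+)$ consists of two distinct real points.}

\section{Multiscale Limit}\label{multi}

Let $(X,p)$ and $(Y,p')$ be pointed curves. Let $z$ and $w$ be local coordinates centred at $p$ and $p'$, with values in the unit disc. For $0<|t|<1$ remove the discs $|z|\le|t|$ and $|w|\le|t|$, and glue the remaining annuli by
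\begin{equation}\label{plumb}
zw=t .
\end{equation}
The resulting curves $X_t$, together with the nodal curve $X_0=X\cup Y$, are the fibres of a proper map $\pi$ from a smooth surface $\cX$ to the disc. The functions $z,w$ are coordinates on $\cX$ at the node.

Let $\theta$ and $\eta$ be theta characteristics of $X$ and $Y$. Identifying their local frames $\sqrt{dz}$ and $\sqrt{dw}/w$, we obtain a line bundle $\cL$ on $\cX$. The restrictions of $\cL$ and $\cL(-X)$ to the two components of $X_0$ are
\begin{equation}\label{restr}
\cL:\ \ \bigl(\theta,\ \eta(p')\bigr),\qquad\qquad \cL(-X):\ \ \bigl(\theta(p),\ \eta\bigr).
\end{equation}
For $t\ne0$ both bundles have the same restriction to $X_t$, which we denote by $\theta*\eta$. It is a theta characteristic, because $dz=-t\,dw/w^2$. Its quadratic form is the direct sum of the forms of $\theta$ and $\eta$. Hence every theta characteristic of $X_t$ equals $\theta*\eta$ for a unique pair, and the parities add.

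If the curves, the points, the coordinates and $t$ are real, then $X_t$ is real, and $\theta*\eta$ is real if and only if both $\theta$ and $\eta$ are. The surface $X_t/\tau$ is a boundary connected sum of $X/\tau$ and $Y/\tau$. Therefore $X_t$ has the type
\begin{equation}\label{sum}
\bigl(g_X+g_Y,\ s_X+s_Y-1,\ \max(a_X,a_Y)\bigr).
\end{equation}

\begin{lemma}\label{limit}
The following holds for small $t\ne0$, with limits taken as $t\to0$.\\
i) If $h^0(\theta)=1$, $p\notin D(\theta)$ and $h^0(\eta)=0$, then $h^0(\theta*\eta)=1$ and
$$D(\theta*\eta)\to D(\theta)+D(\eta,p').$$
The same is true with $X$ and $Y$ interchanged.\\
ii) If $(Y,p')=(E_c,O)$ and $h^0(\theta)=0$, then $h^0(\theta*\eta_e)=0$ and
$$D(\theta*\eta_e,r)\to D(\theta,p)+r_e .$$
iii) If $(Y,p')=(E_c,O)$, $h^0(\theta)=1$ and $p\notin D(\theta)$, then $h^0(\theta*\eta_0)=0$ and
$$D(\theta*\eta_0,r)\to D(\theta)+r_++r_- .$$
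None of the limit divisors contains the node.
\end{lemma}

\begin{proof}
Let $\cN$ be a line bundle on $\cX$ which has a nonzero section on every $X_t$ with $t\neq0$. Near $t=0$ the sheaf $\pi_*\cN$ is free, and its rank equals $h^0(\cN|_{X_t})\ge1$ for small $t\ne0$. Its fibre at $0$ embeds in $H^0(X_0,\cN)$. We call the elements of the image limit sections.

Suppose that all limit sections are multiples of one section $\psi_0$ which does not vanish at the node. Then the rank is one, and a generator of $\pi_*\cN$ vanishes identically on neither component of $X_0$. Its divisor on $X_t$ therefore tends to the divisor of $\psi_0$. We verify this hypothesis in each of the three cases.

{\em i}) Take $\cN=\cL$. It has a section on $X_t$, since $\theta*\eta$ is odd. Each of the bundles $\theta$ and $\eta(p')$ has a one-dimensional space of sections, and these sections do not vanish at the node. So $H^0(X_0,\cN)$ is spanned by one section, whose divisor is $D(\theta)+D(\eta,p')$.

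{\em ii}) Regard $r$ as a constant section of $\pi$, and take $\cN=\cL(r-X)$. Its degree on $X_t$ equals the genus, so it has a section there. Its restrictions to the components of $X_0$ are $\theta(p)$ and $\eta_e(r)$. Since $r_e\ne O$, the argument of {\em i}) applies. It gives $h^0((\theta*\eta_e)(r))=1$ and the stated limit. As $\theta*\eta_e$ is even, $h^0(\theta*\eta_e)=0$.

{\em iii}) Take $\cN=\cL(r)$, which has a section on $X_t$ for the same reason. Its restrictions are $\theta$ and $\eta_0(O+r)$. A section on $X_0$ consists of $\alpha\in H^0(\theta)$ and $(\lambda\beta+\mu)\sqrt{dx/y}$, with equal values at the node. Since $p\notin D(\theta)$, the section $\alpha$ is determined by $\lambda$, and it is zero only for $\lambda=0$. Thus $H^0(X_0,\cN)$ is two-dimensional, and we have to find the limit sections in it.

Let $\psi$ be a section of $\cN$ near $X_0$ with $(\lambda,\mu)\ne(0,0)$. Suppose that $\lambda=0$. Then $\psi$ vanishes on $X$, so it is a section of $\cL(r-X)$. As such, it restricts on $E_c$ to the section $\mu\sqrt{dx/y}$ of $\eta_0(r)$, which does not vanish at the node. Its restriction to $X$ is then a section of $\theta(p)$ which does not vanish at $p$. This contradicts (\ref{RR}). Hence $\lambda\ne0$.

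For $t\ne0$ the square of $\psi$ is a meromorphic differential on $X_t$ with no pole other than $r$. Its residue at $r$ is therefore zero. Near $r$ we may compute the square by means of $\eta_0^2\cong K_{E_c}$, since this only changes it by a nonzero constant factor. Letting $t\to0$ and using (\ref{residue}), we get $\lambda\mu=0$, so $\mu=0$.

All limit sections are thus proportional, and by (\ref{beta}) their divisor is $D(\theta)+r_++r_-$. The equality $h^0(\theta*\eta_0)=0$ follows by parity, as in {\em ii}).
\end{proof}

We now form the multiscale chain. Choose $c_1,\dots,c_g\in\{\frac12,1\}$ and put $(X^1,p^1)=(E_{c_1},O)$. Let $X^{j+1}$ be obtained by gluing $(X^j,p^j)$ to $(E_{c_{j+1}},O)$ with a parameter $t_j>0$, and let $p^{j+1}$ be the point $r$ of the new component. Each parameter is chosen small after the preceding ones have been fixed:
$$
1\gg t_1\gg t_2\gg\dots\gg t_{g-1}>0 .
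$$

\begin{lemma}\label{max}
Every type (\ref{types}) with $g\ge3$ contains a regular curve with $N=N_{\max}$.
\end{lemma}

\begin{proof}
Attach to each theta characteristic $\theta$ of $X^j$ the divisor $D(\theta)$ if $\theta$ is odd, and the divisor $D(\theta,p^j)$ if $\theta$ is even. We prove the following statements by induction on $j$.
\begin{enumerate}
\item Every $\theta$ has $h^0(\theta)\le1$, and its divisor is reduced and does not contain $p^j$.
\item If $\theta$ is real, its divisor consists of real points.
\end{enumerate}
For $j=1$ they follow from (\ref{Eeven}). Assume that they hold for $j$. Then Lemma~\ref{limit} applies to every theta characteristic of $X^{j+1}$. It gives $h^0\le1$ and the following limits as $t_j\to0$:
$$
\begin{array}{c|c|c|l}
\theta & \eta & \theta*\eta & \mbox{limit of the divisor of }\theta*\eta\\ \hline
\mbox{odd} & \eta_e & \mbox{odd} & D(\theta)+e\\
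\mbox{even} & \eta_0 & \mbox{odd} & D(\theta,p^j)\\
\mbox{even} & \eta_e & \mbox{even} & D(\theta,p^j)+r_e\\
\mbox{odd} & \eta_0 & \mbox{even} & D(\theta)+r_++r_-
\end{array}
$$
These divisors are reduced and contain neither the node nor $r$. This gives (1) for small $t_j$. If $\theta*\eta$ is real, then $\theta$ and $\eta$ are real, and the limit consists of real points. A $\tau$-invariant divisor close to a reduced divisor of real points consists of real points. This gives (2).

Thus $X^g$ is regular, and all its real odd theta characteristics are totally real. Let exactly $s-1$ of the $c_j$ be equal to $\frac12$. By (\ref{sum}) we obtain all types with $a=1$, and also the type $(g,g+1,0)$.

It remains to treat $a=0$ and $s\le g-1$. For $s=1$ we have $N_{\max}=0$, and any regular curve will do. For $s\ge2$ start from the chain of type $(s-1,s,0)$, and glue to it $(g+1-s)/2$ copies of $(G,\infty_+)$, one after another. At each step choose the real point $p$ outside the divisors $D(\theta)$ of the real odd $\theta$.

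The real theta characteristics of $G$ are even. So a real odd theta characteristic of the new curve has the form $\theta*\eta$, with $\theta$ real and odd and $\eta$ real and even. By Lemma~\ref{limit}~{\em i}) its divisor tends to $D(\theta)+D(\eta,\infty_+)$, which consists of distinct real points. Hence all real odd theta characteristics remain totally real at each step, provided that $t$ is small. The final curve has type $(g,s,0)$ by (\ref{sum}). By Lemma~\ref{real} a small deformation makes it regular without changing $N$.
\end{proof}

\section{Contraction of the Ovals}

The minimum is reached in a different limit, in which every oval shrinks to a point. Let $C$ be a compact Riemann surface with an antiholomorphic involution $\tau$ without fixed points. If $a=1$, take $C$ connected of genus $g-s$. If $a=0$, take $C=C^+\sqcup\tau C^+$, where $C^+$ has genus $(g+1-s)/2$.

Choose points $P_1,\dots,P_s\in C$, lying in $C^+$ if $a=0$, such that the $2s$ points $P_i$ and $P_i'=\tau P_i$ are distinct. Let $z_i$ be a coordinate at $P_i$, and let $w_i=\overline{z_i\circ\tau}$ be the conjugate coordinate at $P_i'$. Gluing by $z_iw_i=t>0$ for all $i$, we get a real curve $C_t$ of type $(g,s,a)$. Its ovals are the circles $|z_i|^2=t$.

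\begin{lemma}\label{min}
Every type (\ref{types}) with $g\ge3$ contains a regular curve with $N=N_{\min}$.
\end{lemma}

\begin{proof}
We claim that for general $P_i$ and small $t$ the curve $C_t$ has the following property: {\em if $D$ is an effective divisor of real points and $2D$ is canonical, then $D$ has degree at most one on each oval.}

Suppose that this fails along a sequence $t\to0$. We may assume that the degrees $m_i$ of $D$ on the ovals do not depend on $t$. Then $\sum m_i=g-1$, and $m_k\ge2$ for some $k$. Let $\omega_t$ be a real differential with divisor $2D$. After rescaling and passing to a subsequence, $\omega_t$ tends to a nonzero real section $\omega$ of the dualizing sheaf of the nodal curve $C_0$. In other words, $\omega$ is a differential on $C$ with at most simple poles at the points $P_i,P_i'$, and
\begin{equation}\label{node}
\res_{P_i}\omega+\res_{P_i'}\omega=0 .
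\end{equation}

Being real, $\omega$ does not vanish identically on any component of $C$, and it has the same order $n_i-1$ at $P_i$ and at $P_i'$. By Hurwitz's theorem it has no zeros elsewhere. By the argument principle, $\omega_t$ has $2n_i$ zeros in the $i$-th neck, so $n_i=m_i$. Hence
\begin{equation}\label{div}
(\omega)=\sum_i(m_i-1)(P_i+P_i').
\end{equation}
There are finitely many collections $(m_i)$. It is enough to show that, for each of them with some $m_k\ge2$, the conditions (\ref{node}) and (\ref{div}) confine $(P_1,\dots,P_s)$ to a nowhere dense set.

If the components of $C$ have positive genus, the class of the right-hand side of (\ref{div}) is a real analytic function of $P_k$ with nonzero holomorphic derivative. It can equal the canonical class only on a nowhere dense set.

If $C=\bP^1$, choose a coordinate $z$ which is finite at all marked points. Here $s=g$, so $m_j=0$ for some $j$. Condition (\ref{node}) at the $j$-th node reads
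$$
F(P_j)/F(P_j')=1,\qquad F(z)=\prod_{i\ne j}\bigl((z-P_i)(z-P_i')\bigr)^{m_i-1}.
$$
As a function of $P_k$, this ratio is the product of a nonconstant holomorphic function and a nonzero antiholomorphic one. So it is not constant on any open set.

If $C^+=\bP^1$, choose the coordinate on $C^+$ in the same way. Here $s=g+1$, so $m_j=m_l=0$ for two indices $j\ne l$. The residues of $\omega$ at $P_i$ and $P_i'$ are complex conjugate, so by (\ref{node}) they are purely imaginary. The ratio of the residues at $P_j$ and $P_l$ is then real, that is,
$$
\prod_{i\ne j,l}\left(\frac{P_j-P_i}{P_l-P_i}\right)^{m_i-1}\in\bR .
$$
This product is a nonconstant holomorphic function of $P_k$, so it is real only on a nowhere dense set. The claim is proved.

Effective divisors of real points with given degrees on the ovals form a compact set. Therefore the property just established is open in $\cT$, and it holds for some regular curve. On this curve every totally real $\theta$ has $|I(\theta)|=g-1$. By Lemma~\ref{real}~{\em iii}), $N=N_{\min}$.
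\end{proof}

\section{Calculation of the Number of Totally Real Theta Characteristics}\label{calc}

Let $g\ge3$. We first show that the sets $\Delta_q$ of Lemma~\ref{walls} are pairwise distinct. Otherwise they are all equal to one set $\Delta$. In the type $(g,g+1,0)$ there is a real odd $\theta_q$ with $|I(\theta_q)|=g-1$. By Lemma~\ref{real}~{\em iii}), the space $\cT(g,g+1,0)$ does not meet $\Delta\subset Z_q$. So it meets the union of all the sets $Z_q$ only inside a complex analytic set of codimension at least two.

By Lemma~\ref{real}~{\em i}) and {\em ii}), $N$ is constant on the complement of this set. This complement is dense, and $N$ is locally constant near regular curves. Hence $N$ has the same value on all regular curves of type $(g,g+1,0)$. This contradicts Lemmas~\ref{max} and~\ref{min}, because $\binom{g+1}{2}<2^g-1$ for $g\ge3$. Since the $\Delta_q$ are irreducible, we conclude that
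\begin{equation}\label{codim}
\mathop{\mathrm{codim}}\,(Z_q\cap Z_{q'})\ge2\qquad\mbox{for } q\ne q'.
\end{equation}

Now fix any type, and let $U\subset\cT$ be the set of curves which lie in at most one $Z_q$. By (\ref{codim}) and Lemma~\ref{real}~{\em i}), $U$ is open and connected, and the regular curves form a dense subset of it. By Lemma~\ref{real}~{\em ii}), near each point of $U$ at most one theta characteristic can gain or lose total reality. So near each point of $U$ the function $N$ takes at most two values, and they are consecutive.

Suppose that an integer $n$ with $N_{\min}<n<N_{\max}$ is not a value of $N$ on regular curves. Consider the closures in $U$ of the set of regular curves with $N<n$ and of the set of regular curves with $N>n$. They cover $U$ and are disjoint. By Lemmas~\ref{max} and~\ref{min} both are nonempty. This is impossible, and we arrive at the main result.

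\begin{theorem}\label{main}
Let $(g,s,a)$ be a topological type with $g\ge3$ and $s\ge1$. A regular real curve of this type with exactly $n$ totally real theta characteristics exists if and only if
$$
N_{\min}\le n\le N_{\max},
$$
where $N_{\max}$ and $N_{\min}$ are given by (\ref{Nmax}) and (\ref{Nmin}). Each such value is taken on a nonempty open subset of $\cT(g,s,a)$. In particular, for every $g\ge3$ there is a smooth real canonical curve in $\bP^{g-1}$ with exactly $2^{g-1}(2^g-1)$ contact hyperplanes, each of which touches it at $g-1$ distinct real points.
\end{theorem}

We finish with convex hulls. Their relation to theta characteristics is due to Kummer \cite{Ku}, and we include the arguments that we need. A {\bf semi-orientation} is an orientation of $X(\bR)$ up to reversal on all ovals at once. If $a=0$, the boundary orientation of a half of $X$ defines the {\bf complex} semi-orientation. By Stokes' formula it is not defined by any nonzero real holomorphic differential which has constant sign on each oval. A real theta characteristic $\theta$ defines a semi-orientation $o(\theta)$ by the squares of its real sections.

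In the gluing (\ref{plumb}), semi-orientations of $X_t(\bR)$ correspond by restriction to pairs of semi-orientations of $X(\bR)$ and $Y(\bR)$. The isomorphism $(\theta*\eta)^2\cong K$ differs from the given ones on the two sides by the real factors $1$ and $-t$. Hence $o(\theta*\eta)$ corresponds to $(o(\theta),o(\eta))$. So the number of real theta characteristics with a given semi-orientation is multiplicative, and so is the difference between the numbers of even and odd ones.

For the components of Section~\ref{blocks}, the numbers (even, odd) are as follows. They are $(1,1)$ for $E_1$ and $(4,0)$ for $G$. For $E_{1/2}$ they are $(2,0)$ for the complex semi-orientation and $(1,1)$ for the other one, as one sees from the differentials $dx/y$ and $(x-x(e))\,dx/y$. It follows that on the curves of Lemma~\ref{max} every semi-orientation other than the complex one equals $o(\theta)$ for exactly $2^{g-1}$ real odd $\theta$.

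Each such semi-orientation is defined by a real holomorphic differential without real zeros. Otherwise, by the separation theorem for convex sets, there would be positively directed tangent vectors $v_1,\dots,v_k$ at distinct real points with $\sum\omega(v_i)=0$ for all holomorphic $\omega$. These vectors would be the principal parts of a real meromorphic function of degree $k$ with simple poles. Such a function takes every real value between any two consecutive poles on an oval. So it is real only on $X(\bR)$, and it is monotone along all ovals in the same sense. The semi-orientation would then be complex.

Let $X$ be a curve from Lemma~\ref{max}, and let $\omega_\infty$ be a real holomorphic differential without real zeros. Then $X(\bR)$ lies in the affine space $\bR^{g-1}$ complementary to the hyperplane of $\omega_\infty$. A facet of its convex hull is a face of dimension $g-2$. It is cut out by a differential $\omega$ with $\omega/\omega_\infty\ge0$ on $X(\bR)$ which has at least $g-1$ distinct real zeros. These zeros have even order. So $(\omega)=2D(\theta)$ for a totally real $\theta$, and $o(\theta)$ is the semi-orientation of $\omega_\infty$. Conversely, every such $\theta$ gives a facet, because $h^0(K-D(\theta))=1$ and so $D(\theta)$ spans its hyperplane. This proves the following statement.

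\begin{theorem}\label{facets}
In every type with $g\ge3$ and $s\ge1$, other than $(g,1,0)$, there is a canonical curve whose real locus lies in an affine chart $\bR^{g-1}$ and has a convex hull with exactly $2^{g-1}$ facets.
\end{theorem}

\noindent{\it Remarks}
\begin{enumerate}
\item In the chain of \cite{GK} the two nodes of an inner elliptic component differ by a point of order two. In our notation this would give $r_e=O$ for one $e$, and Lemma~\ref{limit}~{\em ii}) would not apply. This reflects the fact that hyperelliptic curves of genus $g\ge3$ are not regular.
\item The results of \cite{KZ} and \cite{GR} enter only through (\ref{codim}). The two extreme values in Theorem~\ref{main}, as well as Theorem~\ref{facets}, do not depend on them.
\item The components of the chain are explicit, but the proof gives no numerical bounds for the parameters $t_j$.
\end{enumerate}

\end{document}
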